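\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\dom}{\partial\Omega}
\newcommand{\Nt}{\widetilde N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\bff}{\mathbf f}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity and Neumann problems under a Carleson condition]
{The regularity and Neumann problems under a small Carleson condition:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=\dv A\nabla$ be a real, possibly non-symmetric, elliptic operator on a
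bounded Lipschitz domain in $\R^n$, $n\ge2$, and let $1<p<\infty$. Dindo\v{s},
Pipher and Rule solved the $L^p$ regularity and Neumann problems for $L$ when
the Lipschitz constant of the domain and the Carleson norm of the oscillation
of $A$ are small. We give a short proof, which is the same for both problems
and for every $p$. It consists in freezing the coefficients at each point and
inserting three explicit test functions into one Rellich identity. No earlier
solvability, perturbation or extrapolation theorem for rough operators is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns operators $L=\dv(A\nabla\cdot)$ on a bounded Lipschitz
domain $\Omega\subset\R^n$, $n\ge2$. The matrix $A$ is real and measurable, need
not be symmetric, and satisfies
\begin{equation}\label{ell}
A(X)\xi\cdot\xi\ge\Lambda|\xi|^2,\qquad |A(X)\xi|\le\Lambda^{-1}|\xi|
\end{equation}
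for all $X$ and $\xi$. With $\delta(X)=\dist(X,\dom)$ and
$\osc_BA=\sup_{Y,Z\in B}|A(Y)-A(Z)|$, put
\begin{equation}\label{carl}
d\mu=\delta(X)^{-1}\big(\osc_{B(X,\delta(X)/2)}A\big)^2\,dX .
\end{equation}
Dindo\v{s}, Pipher and Rule \cite{DPR} proved that, given $1<p<\infty$, the
regularity and Neumann problems are solvable in $L^p$ once the Carleson norm of
$\mu$ and the Lipschitz constant of $\Omega$ are small. Our purpose is to derive
this theorem directly from three classical inequalities: those of
Littlewood--Paley, Fefferman--Stein and Carleson.

Let us recall the background. For this class of operators the Dirichlet problem
was solved for some $p$ in \cite{KP3}, and for a prescribed $p$, under a
smallness assumption, in \cite{DPP}. The planar regularity and Neumann problems
were treated in \cite{DR}. The proof in \cite{DPR}, surveyed in \cite{DP},
differentiates the equation and compares the square function of $\nabla u$ with
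its nontangential maximal function by two good-$\lambda$ arguments. This gives
the $L^2$ regularity estimate, and \cite{DK,DPP} supply the other exponents. The
Neumann estimate is then proved for integer $p$ by an induction involving an
equation for the conormal derivative. The remaining exponents and the rough
coefficients require non-symmetric versions of theorems in \cite{KP1,KP2}.

Since then the regularity problem has been solved for some $p>1$ without
smallness \cite{DHP,MPT}; see \cite{F} for a short argument in the half-space.
These proofs build on the solvability of the Dirichlet problem. For the Neumann
problem, an example of Mourgoglou \cite{M} in $\R^n_+$, $n\ge3$, shows that
smallness cannot be dropped. The parabolic Neumann theorem of Dindo\v{s}, Li and
Pipher \cite{DLP} is proved with $p$-adapted square functions, and retains the
differentiated equations and the two comparisons with the maximal function. The
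stability theorems of Feneuil and Li \cite{FL} for the Poisson--Neumann problem
also go through square function and good-$\lambda$ estimates.

Our argument runs as follows. In the half-space, fix $X=(x,t)$ and pair
$\nabla u$, through a Rellich identity, with a solution $w$ of the adjoint
equation frozen at $X$. The Fourier transform lets us prescribe the normal or
the conormal derivative of $w$ to be a Littlewood--Paley kernel
$\psi_t(x-\cdot)$. If $\bff$ and $g$ denote the tangential and conormal
derivatives of $u$, and $M$ the Hardy--Littlewood operator, we get
\[
|\psi_t*\bff(x)|\lesssim M(\psi_t*g)(x)+R(x,t),\qquad
|\psi_t*g(x)|\lesssim M(\psi_t*\bff)(x)+R(x,t),
\]
where $R$ is the error made in freezing and localizing. A third choice of $w$
bounds the average of $\nabla u$ near $X$ by $M(|\bff|+|g|)(x)+R(x,t)$
(section 4). Up to lower order terms, the square function of $R$ is a small
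multiple of the maximal function of $\nabla u$ in $L^p$ norm (section 3). One
absorption therefore gives both estimates for the given $p$ (section 5), and it
remains to patch them together (section 6). We never estimate second derivatives
of $u$, so $A$ can be rough from the start.

Several of the ingredients are borrowed. The use of Rellich identities for the
Neumann problem goes back to Jerison and Kenig \cite{JK}. David, Li and
Mayboroda \cite{DLM} compared operators of this class with a different constant
coefficient operator at each location and scale in order to estimate Green
functions; see also \cite{BTZ}. Absorbing the product of a small Carleson
function and $\nabla u$ is the mechanism of the perturbation theorems in
\cite{KP2,AA}, and the product estimate \eqref{product} belongs to the theory of
tent spaces \cite{CMS,CV}. As in \cite{DPR}, the boundary is flattened by the
map of Dahlberg, Kenig--Stein and Ne\v{c}as (see \cite{D}). What we add is the
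comparison of $\bff$ and $g$ one Littlewood--Paley piece at a time, with a
frozen matrix that varies with the piece.

\section{Definitions and Statements of Main Theorems}

We write $\Delta_r=\{x\in\R^{n-1}:|x|<r\}$, and $\sigma$ for surface measure.

\begin{definition}\label{domain}
A bounded domain $\Omega$ is of type $(\ell,\beta)$ if there is $r_1>0$ with the
following property. For each $Q\in\dom$ there are orthonormal coordinates
$(x,t)$ centered at $Q$ and a Lipschitz function $\phi$ on $\R^{n-1}$ such that
\[
\Omega\cap B(0,r_1)=\{t>\phi(x)\}\cap B(0,r_1),\qquad
\|\nabla\phi\|_\infty\le\ell,\qquad
\fint_\Delta\Big|\nabla\phi-\fint_\Delta\nabla\phi\Big|^2\le\beta^2
\]
for all balls $\Delta\subset\Delta_{r_1}$. We call $(\ell,r_1,\diam\Omega)$ the
Lipschitz character of $\Omega$.
\end{definition}

A domain with Lipschitz constant $\ell$ is of type $(\ell,\ell)$. If the boundary
is given locally by functions with gradient in $L^\infty\cap\mathrm{VMO}$, for
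instance if it is $C^1$, then $\Omega$ is of type $(\ell,\beta)$ for one $\ell$
and every $\beta>0$.

\begin{definition}
The Carleson norm $\|\mu\|_{Carl,r_0}$ is the supremum of the ratios
$\mu(B(Q,r)\cap\Omega)/\sigma(B(Q,r)\cap\dom)$ over $Q\in\dom$ and $r\le r_0$.
The vanishing Carleson condition holds if this norm tends to $0$ with $r_0$.
\end{definition}

\begin{definition}
Fix $a>0$. For $Q\in\dom$ let
$\Gamma(Q)=\{X\in\Omega:|X-Q|\le(1+a)\delta(X)\}$ and
\[
\Nt(F)(Q)=\sup_{X\in\Gamma(Q)}\Big(\fint_{B(X,\delta(X)/2)}|F|^2\Big)^{1/2}.
\]
\end{definition}

The set $\{Q:X\in\Gamma(Q)\}$ has measure at least $c\delta(X)^{n-1}$. Hence the
average at $X$ in this definition is at most $C\delta(X)^{1-n}$ times the
integral of $\Nt(F)$ over that set. Integrating in $X$ and using Fubini's
theorem, we obtain
\begin{equation}\label{embed}
\|F\|_{L^1(\Omega)}+\|\delta^{n-1}F\|_{L^2(\Omega)}\le C\|\Nt(F)\|_{L^1(\dom)}.
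\end{equation}

We denote by $\nabla_Tu$ the tangential gradient of the trace of $u$, and set
$\|f\|_{H^{1,p}}=\|f\|_p+\|\nabla_Tf\|_p$. The conormal derivative is taken in
the weak sense: if $O$ is open and $Lu=0$ in $O\cap\Omega$, then
$\partial_Au=f$ on $O\cap\dom$ means that
\[
\iint_\Omega A\nabla u\cdot\nabla\varphi=\int_{\dom}f\varphi\,d\sigma
\]
for all Lipschitz $\varphi$ with compact support in $O$. The two theorems of
\cite{DPR} are the following.

\begin{theorem}\label{reg}
Let $1<p<\infty$. There is $\varepsilon=\varepsilon(n,\Lambda,p)>0$ such that
the regularity problem $(R)_p$ is solvable whenever $\Omega$ has Lipschitz
constant $\ell$ and $\max\{\ell,\|\mu\|_{Carl,r_0}\}<\varepsilon$. That is, each
$f\in H^{1,p}(\dom)$ is the trace of a solution
$u\in H^1_{loc}(\Omega)\cap W^{1,1}(\Omega)$ of $Lu=0$ with
\begin{equation}\label{Rp}
\|\Nt(\nabla u)\|_{L^p(\dom)}\le C\inf_{c\in\R}\|f-c\|_{H^{1,p}(\dom)},
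\end{equation}
and for continuous $f$ this $u$ solves the continuous Dirichlet problem.

The same holds for all $1<p<\infty$ if $\mu$ satisfies the vanishing Carleson
condition and $\dom$ is given locally by functions with gradient in
$L^\infty\cap\mathrm{VMO}$.
\end{theorem}

\begin{theorem}\label{neu}
Under either set of hypotheses of Theorem \ref{reg}, the Neumann problem $(N)_p$
is solvable. That is, for each $f\in L^p(\dom)$ of mean zero there is a solution
$u\in H^1_{loc}(\Omega)\cap W^{1,1}(\Omega)$ of $Lu=0$ with $\partial_Au=f$ and
\begin{equation}\label{Np}
\|\Nt(\nabla u)\|_{L^p(\dom)}\le C\|f\|_{L^p(\dom)},
\end{equation}
and for bounded $f$ this $u$ is the Lax--Milgram solution.
\end{theorem}

\noindent{\it Remark.} The constants $C$ depend on $n,\Lambda,p,a,r_0$ and, as in
the definitions of solvability in \cite{DPR}, on the Lipschitz character. When
$\dom$ is connected, Poincar\'e's inequality turns the right side of \eqref{Rp}
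into $C\|\nabla_Tf\|_p$, the form used in \cite{DPR}. When it is not, locally
constant data show that $\|\nabla_Tf\|_p$ alone cannot suffice.

\begin{proof}[Proof of Theorems \ref{reg} and \ref{neu}]
Theorem \ref{global} below gives \eqref{Rp} for Lipschitz $f$ and \eqref{Np} for
bounded $f$, with $u$ the Lax--Milgram solution. Its hypothesis is that $\Omega$
is of type $(\ell,\beta)$ and
$\max\{\beta,\|\mu\|_{Carl,r_0}\}<\varepsilon_2(n,\Lambda,p,\ell)$. A domain with
Lipschitz constant $\ell\le1$ is of type $(1,\ell)$, so we take
$\varepsilon=\min\{1,\varepsilon_2(n,\Lambda,p,1)\}$. In the VMO case we keep
$\ell$ fixed and decrease $\beta$ and $r_0$.

General data are limits in $H^{1,p}$ of Lipschitz functions, or limits in $L^p$
of bounded functions of mean zero. Normalize the Neumann solutions to have mean
zero. By \eqref{embed} the approximating solutions converge in
$W^{1,1}(\Omega)$ and $H^1_{loc}(\Omega)$. The equation and the boundary
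condition pass to the limit, and so does the estimate, by Fatou's lemma. A
continuous $f\in H^{1,p}$ can be approximated uniformly as well, and then the
maximum principle identifies the limit.
\end{proof}

\section{The Square Function of the Freezing Error}

In sections 3--5 we work in $\R^n_+$, with points $X=(x,t)$ and $Y=(y,s)$. Fix
$1<p<\infty$ and $0<\kappa\le1/4$. Implicit constants depend only on
$n,\Lambda,p,\kappa$, and $\|\cdot\|_p$ is the norm of $L^p(\R^{n-1})$. Let
$U_r=B(0,r)\cap\R^n_+$ and $W(X)=B(X,\kappa t)$, and set
\[
F^\sharp(X)=\Big(\fint_{W(X)}|F|^2\Big)^{1/2},\quad
NF(x)=\sup_{t>0}F^\sharp(x,t),\quad
SF(x)=\Big(\int_0^\infty|F(x,t)|^2\frac{dt}t\Big)^{1/2}.
\]
By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{fub}
\iint|FG|\approx\iint\Big(\fint_{W(Y)}|FG|\Big)dY\le\iint F^\sharp G^\sharp .
\end{equation}
The matrix $A$ is defined on $U_8$ and satisfies \eqref{ell}. We put
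$\alpha(X)=\osc_{W(X)}A$ for $X\in U_6$ and $\alpha=0$ elsewhere, and
\[
\|\alpha\|_{\cC}^2=\sup_{x,r}\ r^{1-n}\iint_{B((x,0),r)\cap\R^n_+}\alpha(Y)^2\,\frac{dY}s .
\]

Fix a real radial Schwartz function $\psi\ne0$ on $\R^{n-1}$ with $\widehat\psi$
supported in $\{1\le|\xi|\le2\}$, and write $\psi_t=t^{1-n}\psi(\cdot/t)$. Let
$M$ be the Hardy--Littlewood operator in the variable $x$, and let
$G^*(x)=\sup_{|y-x|<s}|G(y,s)|$. The inequalities of Littlewood--Paley,
Fefferman--Stein and Carleson (see \cite{FS} and \cite[Chapters I, II]{St})
state that, for $F\in L^p(\R^{n-1})$ and measurable $G$ on $\R^n_+$,
\begin{gather}
\|S(\psi_t*F)\|_p\approx\|F\|_p,\label{LP}\\
\|S(MG)\|_p\lesssim\|SG\|_p,\label{FS}\\
\iint|G|\,\alpha^2\,\frac{dY}s\lesssim\|\alpha\|_{\cC}^2\int G^*\,dx.\label{CE}
\end{gather}
We also use the $L^p$ boundedness of $M$ and the elementary bound
\begin{equation}\label{max}
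\int\frac{|F(y)|\,dy}{(r+|x-y|)^m}\lesssim r^{n-1-m}MF(x),\qquad m=n,\ n+1.
\end{equation}

The errors will be expressed through
\[
D(X,Y)=|x-y|+t+s,\qquad K(X,Y)=\frac t{D(X,Y)^{n+1}},\qquad
\cK G(X)=\iint K(X,Y)G(Y)\,dY .
\]
Both $D$ and $K$ change by at most a constant factor if $Y$ moves in $W(Y)$, if
$x$ moves by at most $t$, or if $t$ moves in $[t,2t]$.

\begin{lemma}\label{chain}
If $X\in U_2$ and $Y\in U_1$, then
\[
K(X,Y)\,|A(X)-A(Y)|\lesssim\iint K(X,Z)\,\alpha(Z)\,K(Z,Y)\,dZ .
\]
\end{lemma}

\begin{proof}
Let $D=D(X,Y)$. The polygonal path with vertices $X$, $(x,D)$, $(y,D)$, $Y$ lies
in $U_5$. Walk along it from $Z_0=X$ to $Z_m=Y$ in steps of length
$\kappa r_i/3$, where $r_i$ is the height of the current point $Z_i$; the last
step may be shorter. The balls $B_i=B(Z_i,\kappa r_i/3)$ lie in $U_6$. They have
bounded overlap, because the heights vary geometrically on the vertical sides
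and the horizontal side takes boundedly many steps. For $Z\in B_i$ the ball
$W(Z)$ contains $Z_i$ and $Z_{i+1}$. Hence
\[
|A(X)-A(Y)|\le\sum_i\fint_{B_i}\alpha .
\]
For $Z\in B_i$, both $D(X,Z)$ and $D(Z,Y)$ are $\lesssim D$, and one of them is
$\lesssim r_i$. So $K(X,Z)K(Z,Y)\gtrsim tr_i(r_iD)^{-n-1}=r_i^{-n}K(X,Y)$, and
the lemma follows.
\end{proof}

Given $E,h\in L^2(U_1)$, extended by zero, define $R=R_1+R_2$ by
\begin{equation}\label{defR}
R_1=\cK\big(\alpha\,\cK E^\sharp\big),\qquad
R_2(X)=\iint\frac t{D(X,Y)^n}\,h^\sharp(Y)\,dY .
\end{equation}
The first term will come from freezing the coefficients and the second from a
cutoff.

\begin{lemma}\label{error}
We have
$\ \|\sup_tR(\cdot,t)\|_p\lesssim\|SR\|_p\lesssim
\|\alpha\|_{\cC}\|NE\|_p+\|N(t^{1/2}h)\|_p$.
\end{lemma}

\begin{proof}
The first inequality holds because $R(x,t')\approx R(x,t)$ for $t\le t'\le2t$.
By \eqref{max},
\begin{equation}\label{schur}
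|\cK G(x,t)|\lesssim\int_0^\infty\frac{ts}{(t+s)^2}\,MG(x,s)\,\frac{ds}s .
\end{equation}
This is a convolution on $((0,\infty),ds/s)$ with a kernel of integral one. It
follows that $P=\cK E^\sharp$ satisfies
$P^*\lesssim\sup_tP(\cdot,t)\lesssim M(NE)$. Next,
$R_1\lesssim\cK((\alpha P)^\sharp)$ by \eqref{fub}. Using \eqref{schur}, Young's
inequality, \eqref{FS} and then Fubini's theorem, we find
\[
\|SR_1\|_p\lesssim\|S((\alpha P)^\sharp)\|_p\lesssim\|T\|_p,\qquad
T(x)^2:=\iint_{|y-x|<s}\alpha^2P^2\,\frac{dY}{s^n}.
\]
The bound for $R_1$ thus reduces to the known estimate
\begin{equation}\label{product}
\|T\|_p\lesssim\|\alpha\|_{\cC}\|P^*\|_p ,
\end{equation}
whose proof we recall. If $p\le2$, use $P^2\le P^*(x)^{2-p}P^p$ in the cone.
H\"older's inequality and \eqref{CE} give
\[
\int T^p\lesssim\Big(\int(P^*)^p\Big)^{1-p/2}
\Big(\iint P^p\alpha^2\frac{dY}s\Big)^{p/2}
\lesssim\|\alpha\|_{\cC}^p\int(P^*)^p .
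\]
If $p>2$, then \eqref{product} follows by duality, since for
$0\le\varphi\in L^{(p/2)'}$
\[
\int T^2\varphi\approx\iint P^2\Big(\fint_{|x-y|<s}\varphi(x)\,dx\Big)
\alpha^2\frac{dY}s\lesssim\|\alpha\|_{\cC}^2\int(P^*)^2M\varphi .
\]

For $R_2$, put $H=N(t^{1/2}h)$. Then $h^\sharp(y,s)\lesssim s^{-1/2}H(y)$, and
$h^\sharp$ vanishes outside $U_{4/3}$. For $t\le1$, \eqref{max} gives
\[
R_2(x,t)\lesssim MH(x)\int_0^\infty\frac{t\,s^{-1/2}}{t+s}\,ds\approx t^{1/2}MH(x).
\]
For $t\ge1$ we have $R_2(x,t)\lesssim t(t+|x|)^{-n}\int_{\Delta_2}H$. Therefore
$SR_2(x)\lesssim MH(x)+(1+|x|)^{1-n}\int_{\Delta_2}H\lesssim MH(x)$.
\end{proof}

\section{Comparability of the Tangential and Conormal Derivatives}

Let $u\in H^1(U_2)$ solve $Lu=0$. In this section we assume that, for some
$t_0>0$,
\begin{equation}\label{qual}
A=I\ \text{ for }t<t_0,\qquad
u\text{ is smooth on }\overline{U_1}\cap\{t<t_0\}.
\end{equation}
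No constant will depend on $t_0$, and the assumption is removed in section 5.

Fix $\chi\in C_0^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$.
Set
\[
E=\chi^{3n}\nabla u,\qquad h=\chi^{3n-1}|\nabla u|,\qquad
\bff=(E_1,\dots,E_{n-1},0)\big|_{t=0},\qquad g=(AE)_n\big|_{t=0},
\]
and let $R$ be given by \eqref{defR}. Thus
$\bff=(f_1,\dots,f_n)=\chi^{3n}\nabla_Tu$ and $g=-\chi^{3n}\partial_Au$. Since
$A\nabla u$ is divergence free and $\nabla u$ is curl free, we have, with
derivatives in the sense of distributions in $\R^n_+$,
\begin{equation}\label{divcurl}
|E|+|\dv(AE)|+|\partial_kE_j-\partial_jE_k|\lesssim h .
\end{equation}

Fix $X=(x,t)\in\R^n_+$. Let $A_0$ be the constant matrix $A(X)$ if $X\in U_2$,
and $I$ otherwise. Call $w\in C^\infty(\overline{\R^n_+})$ \emph{admissible at
$X$} if
\begin{equation}\label{adm}
(\nabla^kw)^\sharp(Y)\lesssim t\,D(X,Y)^{1-n-k}\qquad
\text{for }Y\in\R^n_+,\ k=1,2 .
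\end{equation}
If $w$ is admissible at $(0,1)$, then $t^{2-n}w((y-x)/t,s/t)$ is admissible at
$(x,t)$. The next lemma is a polarized Rellich identity in the direction $e_j$.

\begin{lemma}\label{rellich}
Let $w$ be admissible at $X$ and $V=A_0^T\nabla w$. For $1\le j\le n$,
\[
\Big|\iint_{\R^n_+}E_j\dv V+\int_{\R^{n-1}}
\big(g\,\partial_jw+f_jV_n-\delta_{jn}\,\bff\cdot V\big)\Big|\lesssim R(X).
\]
\end{lemma}

\begin{proof}
By \eqref{fub} and \eqref{adm}, $\iint h|\nabla w|\lesssim R_2(X)$. Integrating by
parts and using \eqref{divcurl}, we therefore get
\begin{align*}
\sum_k\iint\big(E_j\,\partial_kV_k-E_k\,\partial_jV_k\big)
&=-\int\big(f_jV_n-\delta_{jn}\,\bff\cdot V\big)+O(R_2(X)),\\
\iint AE\cdot\nabla\partial_jw&=-\int g\,\partial_jw+O(R_2(X)).
\end{align*}
Add these, and note that $E\cdot\partial_jV=A_0E\cdot\nabla\partial_jw$. What
remains to be estimated is
\[
\Big|\iint(A-A_0)E\cdot\nabla\partial_jw\Big|
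\lesssim\iint K(X,Y)\sup_{W(Y)\cap U_1}|A-A_0|\;E^\sharp(Y)\,dY,
\]
where we used \eqref{fub} and \eqref{adm} again. If $X\in U_2$, this is
$\lesssim R_1(X)$ by Lemma \ref{chain}, applied to the points of $W(Y)\cap U_1$.
If $X\notin U_2$, then $D(X,Y)\ge2/3$ on the support of $E^\sharp$. Since
$E^\sharp\le h^\sharp$, the integral is then $\lesssim R_2(X)$.
\end{proof}

\begin{lemma}\label{compare}
We have $\|\bff\|_p\lesssim\|g\|_p+\|SR\|_p$ and
$\|g\|_p\lesssim\|\bff\|_p+\|SR\|_p$.
\end{lemma}

\begin{proof}
Fix $X$. For $\xi\in\R^{n-1}\setminus\{0\}$, the real quadratic polynomial
$\tau\mapsto A_0(\xi,\tau)\cdot(\xi,\tau)$ has no real root. Let $\tau(\xi)$ be
its root in the upper half-plane and $\zeta=(\xi,\tau(\xi))$. Let $\lambda(\xi)$
be either $\tau(\xi)$ or $(A_0^T\zeta)_n$. These functions are smooth and
positively homogeneous of degree one. In both cases
$\operatorname{Im}\lambda\approx\operatorname{Im}\tau\approx|\xi|$, because
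$\operatorname{Im}(A_0^T\zeta)_n=(A_0)_{nn}\operatorname{Im}\tau$. These bounds,
and the bounds on derivatives, are uniform in $A_0$: the root is simple, and the
matrices satisfying \eqref{ell} form a compact set. Define
\[
w(y,s)=(2\pi)^{1-n}\int e^{i(y-x)\cdot\xi+is\tau(\xi)}\,
\frac{\widehat\psi(t\xi)}{i\lambda(\xi)}\,d\xi .
\]
Then $\dv V=0$. When $X=(0,1)$, the integrand decays exponentially in $s$, and
integration by parts in $\xi$ shows that $\nabla w$ and $\nabla^2w$ decay faster
than any power of $|Y|$. By scaling, $w$ is admissible at $X$ in general.

Let $\widehat k=\gamma\,\zeta/\lambda$, where
$\gamma\in C_0^\infty(\R^{n-1}\setminus\{0\})$ is fixed and equals $1$ on the
support of $\widehat\psi$. Then $|k(y)|\lesssim(1+|y|)^{-n}$ and
$\nabla w(y,0)=(k_t*\psi_t)(y-x)$. As $\psi$ is even, \eqref{max} gives, for
$F\in L^p$,
\[
\Big|\int F(y)\nabla w(y,0)\,dy\Big|
=\Big|\int(\psi_t*F)(y)\,k_t(y-x)\,dy\Big|\lesssim M(\psi_t*F)(x).
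\]
If $\lambda=(A_0^T\zeta)_n$, then $V_n(y,0)=\psi_t(x-y)$, and Lemma \ref{rellich}
with $j<n$ yields
\[
|\psi_t*f_j(x)|\lesssim M(\psi_t*g)(x)+R(x,t).
\]
If $\lambda=\tau$, then $\partial_nw(y,0)=\psi_t(x-y)$, and Lemma \ref{rellich}
with $j=n$ yields
\[
|\psi_t*g(x)|\lesssim M(\psi_t*\bff)(x)+R(x,t).
\]
The frozen matrix no longer appears, and these inequalities hold at every
$(x,t)$. Apply $S$, take $L^p$ norms, and use \eqref{FS} and \eqref{LP}.
\end{proof}

\begin{lemma}\label{nt}
We have $\|NE\|_p\lesssim\|\bff\|_p+\|g\|_p+\|SR\|_p$.
\end{lemma}

\begin{proof}
Fix $X$ and $\varphi\in C_0^\infty(W(X))$ with $\|\varphi\|_{L^2}\le t^{-n/2}$.
Let $\mathcal G$ be the fundamental solution of $\dv A_0^T\nabla$ in $\R^n$. It
comes from that of the Laplacian by a linear change of variables, so
$|\nabla^k\mathcal G(Z)|\lesssim|Z|^{2-n-k}$ for $k=1,2,3$. Put
\[
w_0=\mathcal G*\varphi,\qquad w(Y)=w_0(Y)-w_0(Y+2te_n).
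\]
Then $\dv V=\varphi$ in $\R^n_+$. We claim that $w$ is admissible, and that
\begin{equation}\label{decay}
|\nabla^kw(Y)|\lesssim t\,D(X,Y)^{1-n-k}\qquad
\text{for }Y\in\overline{\R^n_+}\setminus B(X,t/2),\ k=1,2 .
\end{equation}
By scaling we may take $X=(0,1)$. Then \eqref{decay} follows from the bounds on
$\mathcal G$, directly if $|Y|\le10$ and by the mean value theorem if $|Y|>10$.
This gives \eqref{adm} unless $W(Y)$ meets $B(X,1/2)$. In that case
$s\approx D(X,Y)\approx1$, and we use instead Plancherel's theorem:
\[
\|\nabla w\|_{L^2(\R^n)}+\|\nabla^2w\|_{L^2(\R^n)}
\lesssim\|\nabla^2w_0\|_{L^2(\R^n)}\lesssim\|\varphi\|_{L^2}\le1 .
\]
This proves the claim. By Lemma \ref{rellich}, \eqref{decay} and \eqref{max},
\[
\Big|\iint E_j\varphi\Big|\lesssim M(|\bff|+|g|)(x)+R(x,t),\qquad1\le j\le n .
\]
Taking the supremum over $\varphi$ gives the same bound for $E^\sharp(x,t)$. Now
take the supremum over $t$ and use the first inequality of Lemma \ref{error}.
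\end{proof}

\section{The Local Estimate}

\begin{theorem}\label{local}
There is $\varepsilon_0=\varepsilon_0(n,\Lambda,p,\kappa)>0$ such that the
following holds if $\|\alpha\|_{\cC}<\varepsilon_0$. Let $u\in H^1(U_8)$ solve
$Lu=0$. Let $d$ be either $\nabla_Tu$ or $\partial_Au$, and suppose that
$d\in L^\infty(\Delta_8)$. Then
\begin{equation}\label{loc}
\begin{split}
\|N(\one_{U_{1/2}}\nabla u)\|_p+\|\nabla_Tu\|_{L^p(\Delta_{1/2})}
&+\|\partial_Au\|_{L^p(\Delta_{1/2})}\\
&\lesssim\|d\|_{L^p(\Delta_2)}+\|t^n\nabla u\|_{L^2(U_1)} .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
First let $u$ be as in section 4. Then $E$ is square integrable, has bounded
support and is bounded near $t=0$, so $\|NE\|_p<\infty$. For $\eta>0$, by
considering separately $t^{1/2}\le\eta\chi$ and $t^{1/2}>\eta\chi$, we get
\[
t^{1/2}h\le\eta|E|+\eta^{1-3n}\,t^{3n/2}\one_{U_1}|\nabla u| .
\]
Since $|W(X)|\approx t^n$, the function $N(t^{3n/2}\one_{U_1}\nabla u)$ is
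$\lesssim\|t^n\nabla u\|_{L^2(U_1)}$, and it vanishes outside $\Delta_2$. Lemmas
\ref{nt}, \ref{compare} and \ref{error} now give
\[
\|NE\|_p+\|\bff\|_p+\|g\|_p\lesssim\min\{\|\bff\|_p,\|g\|_p\}
+(\|\alpha\|_{\cC}+\eta)\|NE\|_p+\eta^{1-3n}\|t^n\nabla u\|_{L^2(U_1)} .
\]
Choose $\varepsilon_0$ and $\eta$ so that the middle term can be absorbed. This
proves \eqref{loc} under \eqref{qual}, even with $\|d\|_{L^p(\Delta_1)}$ on the
right.

To remove \eqref{qual}, we join $A$ to the identity over many scales. Let
$\omega_k(t)$ be $0$ for $t\le e^{-2k}$, $1$ for $t\ge e^{-k}$, and affine in
$\log t$ in between. The matrices $A_k=I+\omega_k(A-I)$ satisfy \eqref{ell} and
tend to $A$ pointwise. Their oscillations satisfy
\[
\alpha_k\le\alpha+Ck^{-1}\one_{\{e^{-2k-1}<t<e^{1-k}\}},\qquad\text{so}\qquad
\|\alpha_k\|_{\cC}\le\|\alpha\|_{\cC}+Ck^{-1/2}<\varepsilon_0
\]
for large $k$. Let $0\le\theta\in C_0^\infty(\Delta_1)$ have integral one. With
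convolutions taken in $x$, define $\mathcal H$, $F_k$ and $b$ as follows.
\begin{itemize}
\item If $d=\nabla_Tu$, let $\mathcal H=H^1_0(U_2)$, $F_k=\theta_{1/k}*u$ and
$b=0$.
\item If $d=\partial_Au$, let $\mathcal H$ be the closure of $C_0^\infty(B(0,2))$
in $H^1(U_2)$, $F_k=u$ and $b=d$.
\end{itemize}
By the Lax--Milgram lemma there is $u_k\in F_k+\mathcal H$ with
$\iint A_k\nabla u_k\cdot\nabla\varphi=\int(\theta_{1/k}*b)\varphi$ for all
$\varphi\in\mathcal H$. For $\varphi=u_k-F_k$ we have
\[
\iint A_k\nabla\varphi\cdot\nabla\varphi=\int(\theta_{1/k}*b-b)\varphi
+\iint(A\nabla u-A_k\nabla F_k)\cdot\nabla\varphi
=o(1)\|\nabla\varphi\|_{L^2(U_2)},
\]
so $u_k\to u$ in $H^1(U_2)$.

Near $\Delta_2$ the function $u_k$ is harmonic and has smooth Dirichlet or
Neumann data, hence it is smooth up to $\Delta_2$. Thus $A_k$ and $u_k$ satisfy
\eqref{qual}. The first part of the proof applies to them with datum
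$\theta_{1/k}*d$, whose norm in $L^p(\Delta_1)$ is at most
$\|d\|_{L^p(\Delta_2)}$. Let $k\to\infty$. Fatou's lemma handles the first term
of \eqref{loc}. For the other two, $\nabla_Tu_k\to\nabla_Tu$ and
$\partial_{A_k}u_k\to\partial_Au$ as distributions on $\Delta_{1/2}$, so their
$L^p$ bounds pass to the limit.
\end{proof}

\section{The $(R)_p$ Regularity and $(N)_p$ Neumann Problems}

We return to a domain $\Omega$ of type $(\ell,\beta)$, and write
$\Omega_\rho=\{X\in\Omega:\delta(X)<\rho\}$. From now on $\|\cdot\|_p$ is the norm
of $L^p(\dom)$.

\begin{lemma}\label{patch}
Let $1<p<\infty$. There is $\varepsilon_1=\varepsilon_1(n,\Lambda,p,\ell)>0$ such
that the following holds if $\max\{\beta,\|\mu\|_{Carl,r_0}\}<\varepsilon_1$. Let
$\rho>0$, and let $u\in H^1(\Omega)$ solve $Lu=0$ in $\Omega_\rho$. Let $d$ be
either $\nabla_Tu$ or $\partial_Au$, and suppose that $d$ is bounded. Then
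\[
\|\Nt(\nabla u)\|_p+\|\nabla_Tu\|_p+\|\partial_Au\|_p
\le C_\rho\big(\|d\|_p+\|\delta^n\nabla u\|_{L^2(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
Take $Q\in\dom$ and $\phi$ as in Definition \ref{domain}, and $\theta$ as in
section 5. Let
\[
\Phi(x,t)=\big(x,\,(1+\ell)t+\theta_t*\phi(x)\big).
\]
Both $\nabla_x(\theta_t*\phi)=\theta_t*\nabla\phi$ and
$\partial_t(\theta_t*\phi)=-\sum_i(x_i\theta)_t*\partial_i\phi$ are bounded by
$\ell$. So $\Phi$ is a bi-Lipschitz map of $\overline{\R^n_+}$ onto
$\{t\ge\phi(x)\}$, with constants depending only on $\ell$. Let $r$ be a small
multiple of $\min\{\rho,r_0,r_1\}$, the multiple depending on $\ell$ and $a$. On
$U_{8r}$ we have $\delta(\Phi(X))\approx t$, and we fix $\kappa=\kappa(\ell)$ so
that $\Phi(W(X))\subset B(\Phi(X),\delta(\Phi(X))/2)$ there. The function
$v=u\circ\Phi$ solves $\dv\widetilde A\nabla v=0$ in $U_{8r}$, where
\[
\widetilde A=(\det\Phi')\,(\Phi')^{-1}(A\circ\Phi)\,(\Phi')^{-T}
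\]
satisfies \eqref{ell} with a constant depending on $\Lambda$ and $\ell$. The
tangential and conormal derivatives of $v$ are comparable in size to those of
$u$ at corresponding points.

By the Sobolev and Poincar\'e inequalities on $W(X)$, the oscillation of
$\widetilde A$ satisfies
\[
\widetilde\alpha(X)\lesssim\osc_{B(\Phi(X),\delta(\Phi(X))/2)}A
+\sum_{k=1}^n(t^k\nabla^k\Phi')^\sharp(X),\qquad X\in U_{6r}.
\]
To estimate $\|\one_{U_{6r}}\widetilde\alpha\|_{\cC}$ it suffices to consider
balls $B((x,0),r')$ with $r'\le6r$ and $|x|\le12r$. After a change of variables,
the first term contributes at most $C\|\mu\|_{Carl,r_0}^{1/2}$. For $k\ge1$, each
entry of $t^k\nabla^k\Phi'$ is a sum of terms $\vartheta_t*\partial_i\phi$, where
$\vartheta\in C_0^\infty(\Delta_1)$ has mean zero. On $B((x,0),2r')$ we may thus
replace $\partial_i\phi$ by
$(\partial_i\phi-\fint_\Delta\partial_i\phi)\one_\Delta$, with
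$\Delta=x+\Delta_{4r'}$. By the theorems of Fubini and Plancherel, the sum
contributes at most $C\beta$. Hence
\[
\|\one_{U_{6r}}\widetilde\alpha\|_{\cC}
\le C(n,\Lambda,\ell)\big(\|\mu\|_{Carl,r_0}^{1/2}+\beta\big).
\]
This norm is invariant under dilations. For small $\varepsilon_1$, Theorem
\ref{local} therefore applies to $v(r\,\cdot)$.

Next we compare the maximal functions. Let $G=\one_{U_{r/2}}\nabla v$. Suppose
that $X\in\Gamma(Q')$ and that $B(X,\delta(X)/2)$ meets $\Phi(U_{r/2})$. Then
$\delta(X)+|X|+|Q'|\le Cr$. Consequently $Q'=\Phi(x,0)$ for some $x$, and the
preimage of this ball lies in the set where $|y-x|\lesssim\delta(X)$ and
$s\approx\delta(X)$. Cover that set by boundedly many balls $B((y,s),\kappa s/2)$
centered in it. Such a ball lies in $W(z,s)$ whenever $|z-y|<\kappa s/2$, so the
$L^2$ average of $G$ over it is at most a constant times
$\inf_{|z-y|<\kappa s/2}NG(z)\lesssim M(NG)(x)$. It follows that
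\[
\|\Nt(\one_{\Phi(U_{r/2})}\nabla u)\|_p\le C\|NG\|_{L^p(\R^{n-1})}.
\]

Finally, $\Phi(U_{r/2})\supset\Omega\cap B(Q,2cr)$ for some $c=c(\ell)>0$. Let
$Q$ run through a maximal $cr$-separated subset of $\dom$. The sets
$\Phi(U_{r/2})$ then cover $\Omega_{cr}$, and the sets $\Phi(\Delta_{r/2})$ cover
$\dom$. Sum the estimates \eqref{loc}, and note that
$\Nt(\one_{\Omega\setminus\Omega_{cr}}\nabla u)\le
C_\rho\|\delta^n\nabla u\|_{L^2(\Omega)}$ pointwise.
\end{proof}

The interior term is removed by applying the same lemma to the adjoint operator.

\begin{theorem}\label{global}
Let $1<p<\infty$, and let $\varepsilon_2(n,\Lambda,p,\ell)$ be the smaller of the
values of $\varepsilon_1$ for $p$ and for $p'=p/(p-1)$. Suppose that
$\max\{\beta,\|\mu\|_{Carl,r_0}\}<\varepsilon_2$ and that $u\in H^1(\Omega)$
solves $Lu=0$ in $\Omega$. If the trace $f$ of $u$ is Lipschitz, then \eqref{Rp}
holds. If $f=\partial_Au$ is bounded, then \eqref{Np} holds.
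\end{theorem}

\begin{proof}
Let $d=\nabla_Tf$ in the first case and $d=f$ in the second. By Lemma
\ref{patch},
\[
\|\Nt(\nabla u)\|_p\le C_1\big(\|d\|_p+\|\delta^n\nabla u\|_{L^2(\Omega)}\big)<\infty .
\]
By \eqref{embed},
$\|\delta^n\nabla u\|_{L^2(\Omega_\rho)}\le C\rho\|\Nt(\nabla u)\|_p$. Fix $\rho$
so small that this part can be absorbed. It remains to bound
$\iint G\cdot\nabla u$ for vector fields $G$ that vanish on $\Omega_\rho$ and have
$\|G\|_{L^2(\Omega)}=1$.

Let $\mathcal H$ be $H^1_0(\Omega)$ in the first case and $H^1(\Omega)$ in the
second. Let $z\in\mathcal H$, of mean zero in the second case, solve
\[
\iint_\Omega A^T\nabla z\cdot\nabla\varphi=\iint_\Omega G\cdot\nabla\varphi
\qquad\text{for all }\varphi\in\mathcal H .
\]
Then $\|z\|_{H^1(\Omega)}\le C$ and $\dv A^T\nabla z=0$ in $\Omega_\rho$. Moreover
$\nabla_Tz=0$ in the first case and $\partial_{A^T}z=0$ in the second. Since
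$A^T$ has the same measure \eqref{carl} as $A$, Lemma \ref{patch} with exponent
$p'$ gives
\[
\|\nabla_Tz\|_{p'}+\|\partial_{A^T}z\|_{p'}\le C .
\]
The trace theorem and Poincar\'e's inequality in each boundary chart then give
$\|z\|_{p'}\le C$.

In the first case, let $F$ be a Lipschitz extension of $f$ that vanishes on
$\Omega\setminus\Omega_{\rho/2}$. Both $u-F$ and $z$ belong to $H^1_0(\Omega)$,
so
\[
\iint G\cdot\nabla u=\iint A^T\nabla z\cdot\nabla(u-F)
=-\iint A^T\nabla z\cdot\nabla F=-\int_{\dom}f\,\partial_{A^T}z\,d\sigma .
\]
In the second case,
\[
\iint G\cdot\nabla u=\iint A\nabla u\cdot\nabla z=\int_{\dom}fz\,d\sigma .
\]
Both expressions are at most $C\|f\|_p$ in absolute value. This proves
\eqref{Np} and, when applied to $u-c$, also \eqref{Rp}.
\end{proof}

\end{document}
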